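\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\GL}{\mathrm{GL}}
\numberwithin{equation}{section}

\title{Approximation of random polynomials by polynomials of lower degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a random polynomial of degree $d$ in $n$ variables over $\FF_2$. How well can $f$ be approximated by a polynomial of lower degree? Ben-Eliezer, Hod and Lovett bounded the correlation by $2^{-\Omega(n/d)}$, and it has been open whether the exponent must lose a factor of $d$. We show that no such loss occurs: for all $n$ and $d$, the polynomial $f$ obeys the same sphere-covering bound as a uniformly random Boolean function. For $d\ge 2$ the correlation is therefore $2^{-n/2+o(n)}$ when $d=o(n)$, is $2^{-\Theta(n)}$ when $d\le(\frac12-\eta)n$, and tends to $0$ exactly when $(n/2-d)/\sqrt n\to\infty$.

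The proofs rest on an entropy inequality for the restrictions of a random polynomial to subcubes. It also applies to other finite fields, to large deviations, and to random multilinear forms.
\end{abstract}

\section{Introduction}
Let $\cP_{n,d}$ be the space of multilinear polynomials of degree at most $d$ in $n$ variables over $\FF_2$, regarded as functions on $\FF_2^n$. Its dimension is $B(n,d):=\sum_{i=0}^{d}\binom{n}{i}$. For $f\colon\FF_2^n\to\FF_2$ and $r\ge 0$ put
\begin{equation}\label{eq:cor}
\bias(f):=2^{-n}\sum_{x\in\FF_2^n}(-1)^{f(x)},\qquad \Cor_r(f):=\max_{P\in\cP_{n,r}}\bias(f+P).
\end{equation}
Thus $(1-\Cor_r(f))/2$ is the relative Hamming distance from $f$ to $\cP_{n,r}$. Our subject is the size of $\Cor_{d-1}(f)$ when $f$ is drawn uniformly from $\cP_{n,d}$ and $d$ may grow with $n$. Throughout we write
\[ \rho=\rho(n,d):=2^{-n}B(n,d-1),\]
and $h$ denotes the binary entropy function.

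There are two elementary benchmarks. By Parseval's identity, every function $f$ satisfies
\begin{equation}\label{eq:parseval}
\Cor_r(f)\ge 2^{-n/2}\qquad (r\ge 1).
\end{equation}
In the other direction, if $g$ is uniform among \textit{all} functions $\FF_2^n\to\FF_2$, then Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:randomfn}
\PP(\Cor_{d-1}(g)\ge\varepsilon)\le 2^{B(n,d-1)}e^{-\varepsilon^2 2^{n}/2},
\end{equation}
which is small once $\varepsilon$ is a little larger than $\sqrt{2\rho\ln 2}$.

\subsection{General results}
The first theorem says that a random polynomial, whose degree exceeds that of the approximants by just one, satisfies the same bound as a random function.
\begin{thm}\label{thm:main}
Let $1\le d\le n$ and let $f$ be uniform in $\cP_{n,d}$. Then
\begin{equation}\label{eq:main}
h\bigg(\frac{1-\EE\,\Cor_{d-1}(f)}{2}\bigg)\ge 1-\rho .
\end{equation}
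In particular, $\EE\,\Cor_{d-1}(f)\le\sqrt{2\rho\ln 2}$.
\end{thm}
The previous bound for growing $d$, due to Ben-Eliezer, Hod and Lovett \cite{BHL}, is $2^{-cn/d}$ for $d\le cn$, where $c>0$ is an absolute constant. For $d$ proportional to $n$ it does not tend to $0$, whereas Theorem~\ref{thm:main} is exponentially small in $n$ for all $d\le(\frac12-\eta)n$. The constant in Theorem~\ref{thm:main} is valid with high probability as well as on average.
\begin{thm}\label{thm:conc}
Let $2\le d\le n$ and let $f$ be uniform in $\cP_{n,d}$. For every $\lambda>0$,
\[ \PP\bigg(\Cor_{d-1}(f)^2\ge 2\ln 2\cdot\frac{B(n,d-1)+\lambda}{2^n}\bigg)\le\Big(\frac{5d}{\lambda}\Big)^d .\]
\end{thm}
Since $B(n,d-1)\ge\max\{n,2^{d-1}\}$, we have $B(n,d-1)/d\to\infty$ as $n\to\infty$, uniformly in $2\le d\le n$. Hence $\Cor_{d-1}(f)\le(1+o(1))\sqrt{2\rho\ln 2}$ with probability tending to $1$. Estimates for much rarer deviations are given in \S\ref{sec:ld}.

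Combining these upper bounds with classical lower bounds, we obtain the order of the exponent, and the exact range of degrees in which the correlation vanishes.
\begin{cor}\label{cor:range}
Let $d=d(n)$ satisfy $2\le d\le n$, let $f$ be uniform in $\cP_{n,d}$, and let $n\to\infty$.
\begin{enumerate}
\item If $d=o(n)$, then $\Cor_{d-1}(f)=2^{-n/2+o(n)}$ with probability tending to $1$.
\item If $d\le(\frac12-\eta)n$ for a fixed $\eta>0$, then $2^{-n/2}\le \Cor_{d-1}(f)\le ne^{-\eta^2n}$ with probability tending to $1$.
\item $\Cor_{d-1}(f)\to0$ in probability if and only if $(n/2-d)/\sqrt n\to\infty$.
\end{enumerate}
\end{cor}
When $d=\lfloor\alpha n\rfloor$ with $0<\alpha<\frac12$ fixed, we determine the constant in the exponent only up to a factor of $2$; see Remark~\ref{rem:gap}.

\subsection{Other finite fields}
Let $q$ be a prime power. For $f\colon\FF_q^n\to\FF_q$ let $\delta_r(f)$ be the least proportion of points at which $f$ differs from a polynomial of degree at most $r$. Let
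\[h_q(x):=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x).\]
\begin{thm}\label{thm:q}
Let $1\le d\le n$, and let $f$ be uniform among the polynomial functions $\FF_q^n\to\FF_q$ of degree at most $d$. Then $h_q(\EE\,\delta_{d-1}(f))\ge1-\rho$. In particular,
\[ \EE\,\delta_{d-1}(f)\ge 1-\frac1q-\sqrt{\frac{\rho\ln q}{2}} .\]
\end{thm}
Here $\rho$ is still $2^{-n}B(n,d-1)$. For fixed $q$ the error term is exponentially small when $d\le(\frac12-\eta)n$. For $q>2$ we do not expect this range to be optimal.

\subsection{Multilinear forms}
A $d$-linear form on $(\FF_2^k)^d$ is a polynomial of degree at most $d$ in $kd$ variables, and it has only $k^d$ coefficients. Bhrushundi, Harsha, Hatami, Kopparty and Kumar \cite{BHHKK} asked for which $r$ there are such forms having small correlation with all polynomials of degree $r$. In their range $d=2^{o(k)}$, we show that one can take the largest possible value $r=d-1$.
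\begin{thm}\label{thm:multi}
Let $k\ge1$ and $d\ge2$, and let $f$ be a uniformly random $d$-linear form on $(\FF_2^k)^d$. Then
\[ \EE\,\Cor_{d-1}(f)\le 3d\,e^{-k/32}.\]
\end{thm}
The bias of a $d$-linear form is the probability that it vanishes identically in the last block when the other blocks are chosen at random. This is at least $2^{-k}$. So for $d=2^{o(k)}$ the correlation is $2^{-\Theta(k)}$ with probability tending to $1$. We do not obtain the optimal constant in the exponent.

\subsection{Past works}
\subsubsection{Random polynomials and union bounds}
Ben-Eliezer, Hod and Lovett \cite{BHL} proved that, for $d\le cn$, a uniform $f\in\cP_{n,d}$ has $|\bias(f)|>2^{-cn/d}$ with probability at most $2^{-cB(n,d)}$. They deduced their correlation bound by summing over $P\in\cP_{n,d-1}$. Their tail estimate was extended to odd prime fields by Beame, Oveis Gharan and Yang \cite{BOY}, and to weak random sources by Alrabiah, Goodman, Mosheiff and Ribeiro \cite{AGMR}. Further bounds on the number of biased polynomials are due to Sberlo and Shpilka \cite{SS}. The tightness of the correlation bound $2^{-\Omega(n/d)}$ is questioned in \cite[\S1.1]{BHHKK}, and this is still the bound quoted for random polynomials in \cite{Li}.

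No improvement of the tail estimate can give Theorem~\ref{thm:main} through a union bound. With probability $2^{-B(n-s,d)}$ the polynomial $f$ vanishes on a given subspace of codimension $s$, and on this event its expected bias is $2^{-s}$. Hence
\[\PP(\bias(f)\ge 2^{-s-1})\ge 2^{-s-1-B(n-s,d)}.\]
For $d=\lfloor n/4\rfloor$ we have $B(n-4,d)/B(n,d-1)\to3(3/4)^4<1$. So the \textit{expected} number of $P\in\cP_{n,d-1}$ with $\bias(f+P)\ge\frac1{32}$ tends to infinity, although typically there is no such $P$.

For a random $d$-linear form with $d=2^{o(k)}$, it is shown in \cite{BHHKK} that $\Cor_r(f)\le2^{-(1-o(1))k}$ when $r<d/2$. It is also noted there that $r=d-1$ is admissible when $d$ is roughly logarithmic. That proof is a union bound too, and $B(kd,d-1)$ exceeds $k^d$ once $d$ is a large multiple of $\log k$. Theorem~\ref{thm:multi} has a weaker constant in the exponent, but it covers every $r<d$.

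\subsubsection{Explicit polynomials}
Methods based on iterated derivatives give explicit functions whose correlation with degree $d$ is $\exp(-\Omega(n/2^d))$; see Viola and Wigderson \cite{VW}. Recently Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{CHLLTV} obtained $\exp(-\Omega(n/d^2))$ by extending Smolensky's dimension argument \cite{Smolensky}. Li \cite{Li} achieved the same bound with an explicit polynomial of degree exactly $d+1$. These results require $d=O(\sqrt n)$. Ours are not explicit, and they show how much room for improvement remains.

\subsubsection{Covering radii of Reed--Muller codes}
The space $\cP_{n,d}$ is the Reed--Muller code $\RM(d,n)$, and $\rho$ is the rate of $\RM(d-1,n)$. The classical sphere-covering argument produces a word of $\FF_2^{2^n}$ at distance at least $2^nh^{-1}(1-\rho)$ from $\RM(d-1,n)$, where $h^{-1}$ takes values in $[0,\frac12]$; see Cohen and Litsyn \cite{CL}. By \eqref{eq:main}, such a word can always be found inside $\RM(d,n)$. In other words, the \textit{relative} covering radius of $\RM(d-1,n)$ in $\RM(d,n)$ satisfies the entropy form of the sphere-covering bound. For work on this radius in small dimensions see \cite{DMT,KGP}.

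\subsection{Comparison with random Boolean functions}
For fixed $d\ge2$, Schmidt \cite{Schmidt} proved that a uniformly random function $g$ typically has $\Cor_{d-1}(g)\sim\sqrt{2\rho\ln2}$, so \eqref{eq:randomfn} is sharp. Theorem~\ref{thm:conc} therefore says that a random polynomial of degree $d$ is asymptotically at least as hard to approximate, although it is specified by $O(n^d)$ bits rather than $2^n$. It can be harder: a nondegenerate quadratic form attains equality in \eqref{eq:parseval} with $r=1$.

\section{Strategy}\label{sec:strategy}
Instead of summing over all approximants, we choose a best approximant $P$ for each $f$ and study the \textit{distribution} of the error $e=f-P$. The terms of degree $d$ in $e$ are those of $f$, so they are uniformly distributed. About the other terms we know nothing. We will show that the uniformity of the top terms already forces the values $e(x)$ to be nearly uniform on average over $x$.

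Let $\cP_{n,d}(\FF_q)$ be the space of multilinear polynomials over $\FF_q$ of degree at most $d$, regarded as functions on $\{0,1\}^n$. We allow any $n\ge0$ and $d\ge1$; in particular $\cP_{0,d}(\FF_q)=\FF_q$. For $e\in\cP_{n,d}(\FF_q)$ we use two pieces of notation.
\begin{itemize}
\item For $0\le m\le n$, $T_me\in\FF_q^{\binom md}$ is the vector of coefficients in $e$ of the monomials $\prod_{i\in I}x_i$ with $I\subseteq[m]:=\{1,\ldots,m\}$ and $|I|=d$.
\item For $y\in\{0,1\}^t$, $e_y\in\cP_{n-t,d}(\FF_q)$ is obtained by substituting $y$ for the last $t$ variables.
\end{itemize}
A monomial that involves one of the substituted variables has degree less than $d$ after the substitution. Therefore
\begin{equation}\label{eq:top}
T_m(e_y)=T_me\qquad(m\le n-t).
\end{equation}

If $X$ is a random vector in an $\FF_q$-space $W$, its \textit{deficiency} is
\[\Delta(X):=\dim W-H(X),\]
where $H$ is Shannon entropy to base $q$. It is nonnegative, and it vanishes exactly when $X$ is uniform. For a surjective linear map $\pi$ on $W$ we have $H(\pi X)\le H(X)\le H(\pi X)+\dim\ker\pi$, that is,
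\begin{equation}\label{eq:proj}
\Delta(\pi X)\le\Delta(X)\le\Delta(\pi X)+\dim\ker\pi .
\end{equation}
All of our upper bounds come from the following inequality.
\begin{prop}\label{prop:slice}
Let $e$ be a random element of $\cP_{n,d}(\FF_q)$ with any distribution, and let $0\le t\le n$. Then
\begin{equation}\label{eq:slice}
\sum_{y\in\{0,1\}^t}\Delta(e_y)\le B(n,d-1)+\Delta(T_ne)+\sum_{j=1}^{t}2^{j-1}\Delta(T_{n-j}e).
\end{equation}
\end{prop}
\begin{proof}
We first substitute for one variable. Let $m\ge1$, and let $g$ be a random element of $\cP_{m,d}(\FF_q)$ with restrictions $g_0,g_1\in\cP_{m-1,d}(\FF_q)$. The pair $(g_0,g_1)$ determines $g$ and is determined by it. By \eqref{eq:top}, each of $g_0$ and $g_1$ determines $T_{m-1}g$, so their mutual information is at least $H(T_{m-1}g)$. Thus
\[ H(g_0)+H(g_1)\ge H(g)+H(T_{m-1}g).\]
By Pascal's rule, the corresponding dimensions satisfy this relation with equality:
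\begin{equation}\label{eq:pascal}
2B(m-1,d)=B(m,d)+\binom{m-1}{d}.
\end{equation}
Subtracting, we obtain
\begin{equation}\label{eq:onestep}
\Delta(g_0)+\Delta(g_1)\le\Delta(g)+\Delta(T_{m-1}g).
\end{equation}

We now induct on $t$. The case $t=0$ is \eqref{eq:proj} with $\pi=T_n$, whose kernel has dimension $B(n,d-1)$. To pass from $t$ to $t+1$, apply \eqref{eq:onestep} to each of the $2^t$ polynomials $e_y$. By \eqref{eq:top}, the sum of the deficiencies increases by at most $2^t\Delta(T_{n-t-1}e)$.
\end{proof}
If $T_ne$ is uniform, then all terms on the right of \eqref{eq:slice} after the first vanish, and $t=n$ gives
\begin{equation}\label{eq:points}
\sum_{x\in\{0,1\}^n}\big(1-H(e(x))\big)\le B(n,d-1).
\end{equation}
\begin{remark}
Splitting a polynomial into two restrictions is the Plotkin decomposition of Reed--Muller codes. Entropy has been tracked along this decomposition in work on channel capacity, by Abbe and Ye \cite{AY} and by Abbe, Sandon, Shashkov and Viazovska \cite{ASSV}. Submodularity in the form used above is a standard tool for entropic sumset estimates \cite{Tao}. One may view \eqref{eq:slice} as a Kakeya-type inequality in which the top coefficients play the role of a direction; compare the Kakeya sets of higher rank of Kopparty, Lev, Saraf and Sudan \cite{KLSS}.
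\end{remark}

\subsection{Conditioning on a large correlation}
In this subsection $q=2$ and $1\le d\le n$. Write $D_vf(x)=f(x+v)+f(x)$. For $f\in\cP_{n,d}$, the function $D_{v_1}\cdots D_{v_d}f$ is constant, and it is multilinear and alternating in $v_1,\ldots,v_d$. On the standard basis vectors indexed by a set $I$ it equals the coefficient of $\prod_{i\in I}x_i$. This identifies $T_nf$ with a linear functional on $\Lambda^d\FF_2^n$, which we call the \textit{top form} of $f$. Under this identification $T_mf$ is its restriction to $\Lambda^dV_m$, where $V_m$ is spanned by the first $m$ basis vectors. An invertible affine change of variables acts on top forms through its linear part.

The quantity $\Cor_{d-1}(f)$ depends only on the top form of $f$, and it is invariant under $\GL_n(\FF_2)$. The next lemma converts a tail probability into a deficiency.
\begin{lem}\label{lem:cond}
Let $f$ be uniform in $\cP_{n,d}$, let $\varepsilon>0$, and suppose that $p:=\PP(\Cor_{d-1}(f)\ge\varepsilon)$ is positive. There is a random element $e$ of $\cP_{n,d}$ with the following properties.
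\begin{enumerate}
\item $\bias(e)\ge\varepsilon$ always.
\item For every affine bijection $\varphi$ of $\FF_2^n$, $e\circ\varphi$ has the same distribution as $e$.
\item $\Delta(T_ne)=\log_2(1/p)$.
\item $\Delta(T_{n-j}e)\le\log_2(1+2^{-dj}/p)$ for $1\le j\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cA$ be the set of top forms with correlation at least $\varepsilon$. It is $\GL_n(\FF_2)$-invariant and has density $p$. Choose $F$ uniformly from $\cA$, and then choose $e$ uniformly among the polynomials with top form $F$ and bias at least $\varepsilon$. The first three properties are immediate.

For $w\in\Lambda^d\FF_2^n$ let $c(w):=\EE(-1)^{F(w)}$. These Fourier coefficients are constant on $\GL_n(\FF_2)$-orbits, $c(0)=1$, and $\sum_wc(w)^2=1/p$ by Parseval. Put $m=n-j$. Shannon entropy is at least collision entropy, so Parseval applied to $T_me$ gives
\[ 2^{\Delta(T_me)}\le 2^{\binom md}\sum_{\tau}\PP(T_me=\tau)^2=\sum_{w\in\Lambda^dV_m}c(w)^2=1+\sum_{w\neq0}c(w)^2\,\PP_\gamma(\gamma w\in\Lambda^dV_m),\]
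where $\gamma$ is uniform in $\GL_n(\FF_2)$. The last equality uses the invariance of $c$.

Since $\Lambda^dU\cap\Lambda^dU'=\Lambda^d(U\cap U')$, every $w\ne0$ lies in $\Lambda^dU$ for a smallest subspace $U$, and $\dim U\ge d$. The event $\gamma w\in\Lambda^dV_m$ forces $\gamma U\subseteq V_m$. This is impossible if $m<d$, and otherwise it has probability at most $\prod_{i=0}^{d-1}(2^m-2^i)/(2^n-2^i)\le2^{-dj}$. The fourth property follows.
\end{proof}

\section{Proofs}
We will use Pinsker's inequality in the form
\begin{equation}\label{eq:pinsker}
(1-h_q(\delta))\ln q\ge2\Big(1-\frac1q-\delta\Big)^2\qquad(0\le\delta\le1).
\end{equation}
The left side is the relative entropy between Bernoulli variables with means $\delta$ and $1-1/q$. For $q=2$ this reads
\begin{equation}\label{eq:pinsker2}
1-h\Big(\frac{1-\varepsilon}2\Big)\ge\frac{\varepsilon^2}{2\ln2}.
\end{equation}
We also use Hoeffding's bound
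\begin{equation}\label{eq:hoeffding}
\rho(n,d)\le\exp\big(-2(n/2-d)^2/n\big)\qquad(d\le n/2).
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:q}}
Theorem~\ref{thm:main} is the case $q=2$ of Theorem~\ref{thm:q}, so we prove the latter. We represent functions on $\FF_q^n$ by polynomials of degree less than $q$ in each variable. For each $f$ fix a nearest polynomial $P_f$ of degree at most $d-1$. Let $a\in\FF_q^n$ be uniform and independent of $f$, and put
\[ e(x):=(f-P_f)(a+x)\qquad(x\in\{0,1\}^n).\]
Reducing by the relations $x_i^2=x_i$, we regard $e$ as an element of $\cP_{n,d}(\FF_q)$. Subtracting $P_f$ and translating by $a$ do not change the terms of degree $d$, and the reduction lowers the degree of every monomial that is not multilinear. So $T_ne$ is the vector of coefficients of the multilinear monomials of degree $d$ in $f$. It is uniform, and hence \eqref{eq:points} holds.

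For each fixed $x$ the point $a+x$ is uniform and independent of $f$. Thus $\PP(e(x)\neq0)=\delta$, where $\delta:=\EE\,\delta_{d-1}(f)$, and so $H(e(x))\le h_q(\delta)$. Now \eqref{eq:points} gives
\[2^n(1-h_q(\delta))\le B(n,d-1),\]
which is the first assertion. The second follows from \eqref{eq:pinsker}.

\subsection{Proof of Theorem~\ref{thm:conc}}
Define $\varepsilon>0$ by $2^n\varepsilon^2=2\ln2\cdot(B(n,d-1)+\lambda)$, and let $p$ be the probability in the theorem. We may assume that $p>0$. Let $e$ be given by Lemma~\ref{lem:cond}.

By translation invariance, $\EE(-1)^{e(x)}=\EE\,\bias(e)\ge\varepsilon$ for every $x$. By \eqref{eq:pinsker2},
\[\sum_{x\in\FF_2^n}\Delta(e(x))\ge\frac{2^n\varepsilon^2}{2\ln2}=B(n,d-1)+\lambda .\]
We compare this with Proposition~\ref{prop:slice} for $t=n$. Writing $u:=p^{-1/d}\ge1$ and using the last two parts of Lemma~\ref{lem:cond}, we find that
\begin{equation}\label{eq:lambda}
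\lambda\le d\log_2u+\sum_{j\ge1}2^{j-1}\log_2\big(1+(u/2^j)^d\big).
\end{equation}
Let $J:=\lfloor\log_2u\rfloor$. For $j\le J$ the logarithm in the sum is at most $1+d(J-j+1)$, so these terms contribute at most
\[2^{J-1}\sum_{i\ge0}2^{-i}(1+d(i+1))=2^J(2d+1)\le(2d+1)u.\]
For $j>J$ the logarithm is at most $(u/2^j)^2/\ln2$, because $d\ge2$. These terms contribute at most $u^22^{-J}/(2\ln2)\le\frac32u$. Finally, $d\log_2u\le du$. Thus \eqref{eq:lambda} yields $\lambda\le(3d+\frac52)u\le5du$, and $p=u^{-d}\le(5d/\lambda)^d$.

\subsection{Proof of Corollary~\ref{cor:range}}
We need a lower bound that complements \eqref{eq:parseval} for large $r$. It comes from the standard recursion for covering radii (cf.~\cite{CL}), and we include the short proof. We set $B(m,-1)=0$.
\begin{lem}\label{lem:lower}
For $n\ge1$ and $r\ge0$, every $g\colon\FF_2^n\to\FF_2$ satisfies $\Cor_r(g)\ge2^{1-n}B(n-1,r-1)$.
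\end{lem}
\begin{proof}
Let $c(n,r):=\min_g2^n\Cor_r(g)$. The claim is clear if $r=0$ or $n=1$. Otherwise let $g_0$ and $g_1$ be the restrictions of $g$ to $x_n=0$ and $x_n=1$. Choose a best approximant $P\in\cP_{n-1,r}$ to $g_0$, and then a best approximant $Q\in\cP_{n-1,r-1}$ to $g_1+P$. Approximating $g$ by $P+x_nQ$ shows that $c(n,r)\ge c(n-1,r)+c(n-1,r-1)$. Induction and Pascal's rule give $c(n,r)\ge2B(n-1,r-1)$.
\end{proof}
By Theorem~\ref{thm:main} and Markov's inequality, $\Cor_{d-1}(f)\le n\sqrt\rho$ with probability tending to $1$. If $d=o(n)$, then $\rho\le2^{(h(d/n)-1)n}=2^{-n+o(n)}$. If $d\le(\frac12-\eta)n$, then $\rho\le e^{-2\eta^2n}$ by \eqref{eq:hoeffding}. Together with \eqref{eq:parseval}, this proves the first two parts.

If $(n/2-d)/\sqrt n\to\infty$, then $\rho\to0$ by \eqref{eq:hoeffding}, and so $\EE\,\Cor_{d-1}(f)\to0$. If not, there is a constant $C$ such that $d\ge n/2-C\sqrt n$ for infinitely many $n$. Along these $n$, the lower bound $2^{1-n}B(n-1,d-2)$ of Lemma~\ref{lem:lower} stays away from $0$ by the central limit theorem. This proves the third part.
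\begin{remark}\label{rem:gap}
Let $d=\lfloor\alpha n\rfloor$ with $0<\alpha<\frac12$ fixed. Then $\rho=2^{-(1-h(\alpha)+o(1))n}$, and the argument above shows that
\[\max\{2^{-n/2},\rho^{1+o(1)}\}\le\Cor_{d-1}(f)\le\rho^{1/2+o(1)}\]
with probability tending to $1$. We have not closed this gap.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:multi}}
The top form of $f$ is far from uniform. We identify variables from different blocks so that it becomes nearly uniform. We may assume that $d^2e^{-k/16}\le\frac12$, since otherwise the stated bound exceeds $1$.

Given sets $A_1,\ldots,A_d\subseteq[m]$, call a $d$-element set $I\subseteq[m]$ a \textit{transversal} if its elements can be listed as $j_1,\ldots,j_d$ with $j_i\in A_i$ for all $i$. We claim that there are an integer $m\ge\max\{k,4d\}$ and random sets $A_1,\ldots,A_d\subseteq[m]$, each of size at most $k$, such that
\begin{equation}\label{eq:theta}
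\PP(I\text{ is not a transversal})\le\theta:=5d^2e^{-k/16}
\end{equation}
for every $d$-element set $I\subseteq[m]$.

If $d\le k/4$, take $m=k$ and $A_i=[k]$ for all $i$. Otherwise take $m=4d$, and put each element of $[m]$ into each $A_i$ independently with probability $k/(8d)$. Each $|A_i|$ has mean $k/2$. By Chernoff's bound, the probability that some $|A_i|$ exceeds $k$ is at most $d(e/4)^{k/2}\le de^{-k/16}$. In that event we replace all the sets by empty sets.

Consider the sets before this replacement. If $I$ is not a transversal, then by Hall's theorem there is an $a\in[d]$ such that some $a$ of the sets all avoid the same $d-a+1$ elements of $I$. Put $b=\min\{a,d-a+1\}$. There are at most $d^{2b}$ choices for these sets and elements, and $a(d-a+1)\ge bd/2$. So this event has probability at most
\[ 2\sum_{b\ge1}d^{2b}\exp\Big(-\frac{k}{8d}\cdot\frac{bd}{2}\Big)=2\sum_{b\ge1}\big(d^2e^{-k/16}\big)^b\le4d^2e^{-k/16}.\]
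This proves \eqref{eq:theta}.

Now fix the sets $A_i$. Let $L\colon\FF_2^m\to(\FF_2^k)^d$ be the linear map whose $i$th block lists the coordinates $(y_j)_{j\in A_i}$, padded with zeros. For each $f$ fix a best approximant $P_f$ of degree at most $d-1$. Let $v\in(\FF_2^k)^d$ be uniform and independent of $f$, and define $e\in\cP_{m,d}$ by
\[e(y):=(f+P_f)(v+Ly).\]
For $|I|=d$, the coefficient of $\prod_{j\in I}y_j$ in $e$ is a sum of coefficients of $f$, one for each way of listing $I$ as a transversal. Different sets $I$ involve disjoint sets of coefficients of $f$. Hence the coordinates of $T_me$ indexed by transversals are independent and uniform, and the others are zero. It follows that $\Delta(T_\ell e)$ is the number of $d$-element subsets of $[\ell]$ that are not transversals.

Put $\varepsilon:=\EE\,\Cor_{d-1}(f)$. For every $y$ we have $\EE(-1)^{e(y)}=\varepsilon$, whatever the sets $A_i$ are. We apply Proposition~\ref{prop:slice} with $n=t=m$, and then average over the sets $A_i$. By \eqref{eq:pinsker2} and \eqref{eq:theta},
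\[ \frac{2^m\varepsilon^2}{2\ln2}\le B(m,d-1)+\theta\bigg(\binom md+\sum_{j=1}^m2^{j-1}\binom{m-j}{d}\bigg).\]
Iterating \eqref{eq:pascal} shows that the expression in parentheses equals $2^m-B(m,d-1)$. Since $d\le m/4$, \eqref{eq:hoeffding} gives $\rho(m,d)\le e^{-m/8}\le e^{-k/8}$. Therefore
\[\varepsilon^2\le2\ln2\cdot\big(e^{-k/8}+5d^2e^{-k/16}\big)\le9d^2e^{-k/16},\]
as required.

\section{More on large deviations}\label{sec:ld}
The estimate of \cite{BHL} fails with probability only $2^{-cB(n,d)}$, which is far smaller than the probabilities in Theorem~\ref{thm:conc}. This leads to the following question.
\begin{prob}\label{prob}
Let $f$ be uniform in $\cP_{n,d}$. For a positive integer $s$, how large is
\[ \Lambda_{n,d,s}:=-\log_2\PP\big(\Cor_{d-1}(f)\ge2^{-s}\big)\,?\]
\end{prob}
One way for $f$ to have correlation $2^{-s}$ is for its degree to drop on a subspace of codimension $s$. The next theorem shows that this mechanism gives the right probability, up to a constant factor in $s$.
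\begin{thm}\label{thm:ld}
Let $0<\eta<\frac12$ and $2\le d\le(\frac12-\eta)n$. For every integer $s$ with $1\le s\le\eta^2n/12$,
\[ \frac14B\big(n-\lfloor12s/\eta\rfloor,d\big)\le\Lambda_{n,d,s}\le\binom{n-s}{d}.\]
\end{thm}
Taking $s$ of order $n/d$ recovers the probability bound of \cite{BHL}. The theorem continues to hold for $s$ proportional to $n$.

The proof combines Proposition~\ref{prop:slice} with a lower bound on the deficiency of a biased polynomial. The lemma below is an entropic version of the fact that a biased function is approximated by the majority of a few of its derivatives. That idea is due to Bogdanov and Viola \cite{BV}, and it was applied to weight distributions by Kaufman, Lovett and Porat \cite{KLP}. Using all the directions in a small subspace follows Sberlo and Shpilka \cite{SS}.
\begin{lem}\label{lem:biased}
Let $e$ be a random element of $\cP_{n,d}$ whose distribution is invariant under affine bijections of $\FF_2^n$, and suppose that $\bias(e)\ge2^{-s}$ always. Put $b:=2s+4$. If $0\le t\le n-b$, then
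\[\Delta(e_y)\ge\tfrac12B(n-t-b,d)\qquad\text{for every }y\in\{0,1\}^t.\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:biased}}
By translation invariance we may take $y=0$. Put $m:=n-t-b$, and write
\[ e(x,z,0)=g(x)+R(x,z)\qquad(x\in\FF_2^m,\ z\in\FF_2^b).\]
Here $g\in\cP_{m,d}$, and $R$ collects the monomials that involve $z$. So $R$ lies in a space of dimension $B(n-t,d)-B(m,d)$.

Fix $x$, and let $S:=2^{-b}\sum_z(-1)^{e(x,z,0)}$. The distribution of $S$ is unchanged if we replace $e$ by $e\circ\varphi$, where $\varphi$ is an independent uniformly random affine bijection. Condition on $e$, and put $\beta:=\bias(e)$. The affine group is doubly transitive, so the $2^b$ signs $(-1)^{e(\varphi(x,z,0))}$ have mean $\beta$ and pairwise covariance $(\beta^2-1)/(2^n-1)\le0$. Their average thus has variance at most $2^{-b}$, and Chebyshev's inequality gives
\[\PP(S\le0)\le2^{-b}\cdot2^{2s}=\tfrac1{16}.\]
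When $S>0$, the value $(-1)^{g(x)}$ is the sign of $\sum_z(-1)^{R(x,z)}$. So $g(x)$ agrees with a function of $R$ with probability at least $\frac{15}{16}$, and
\[H(g(x)\mid R)\le h(\tfrac1{16})<\tfrac12.\]
A polynomial in $\cP_{m,d}$ is determined by its values at the $B(m,d)$ points of Hamming weight at most $d$. Hence $H(g\mid R)\le\frac12B(m,d)$, and
\[H(e_y)=H(R)+H(g\mid R)\le B(n-t,d)-\tfrac12B(m,d).\]

\subsection{Proof of Theorem~\ref{thm:ld}}
We begin with the upper bound. With probability $2^{-\binom{n-s}d}$ we have $T_{n-s}f=0$. In that case $P(x):=f(x_1,\ldots,x_{n-s},0,\ldots,0)$ has degree at most $d-1$. The average of $\bias(f+P+\ell)$ over the linear forms $\ell$ in the last $s$ variables is $2^{-s}$. Since $d\ge2$, it follows that $\Cor_{d-1}(f)\ge2^{-s}$.

For the lower bound, let $e$ be given by Lemma~\ref{lem:cond} with $\varepsilon=2^{-s}$, so that $\Delta(T_ne)=\Lambda:=\Lambda_{n,d,s}$. Put
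\[b:=2s+4,\qquad t:=\lceil(b+2)/\eta\rceil .\]
Since $s\ge1$ and $\eta<\frac12$,
\begin{equation}\label{eq:tb}
t+b\le\frac{2s+6}{\eta}+2s+5\le\frac{12s}{\eta}\le\eta n.
\end{equation}
By \eqref{eq:proj}, $\Delta(T_{n-j}e)\le\Lambda$ for all $j$. Proposition~\ref{prop:slice} therefore gives $\sum_y\Delta(e_y)\le B(n,d-1)+2^t\Lambda$, where $y$ runs over $\{0,1\}^t$. Together with Lemma~\ref{lem:biased}, this shows that
\begin{equation}\label{eq:Lambda}
\Lambda\ge\tfrac12B(n-t-b,d)-2^{-t}B(n,d-1).
\end{equation}

It remains to compare the two terms. By symmetry, at most a proportion $d/j$ of the subsets of $[j]$ of size at most $d$ contain $j$. So $B(j-1,d)\ge(1-d/j)B(j,d)$. For $j\ge(1-\eta)n$ we have $d/j\le(\frac12-\eta)/(1-\eta)\le(1-\eta)/2$. Using \eqref{eq:tb} and the inequality $1+\eta\ge2^\eta$, we obtain
\[ B(n-t-b,d)\ge\Big(\frac{1+\eta}2\Big)^{t+b}B(n,d)\ge2^{\eta t-t-b}B(n,d)\ge4\cdot2^{-t}B(n,d-1).\]
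Inserting this in \eqref{eq:Lambda} gives $\Lambda\ge\frac14B(n-t-b,d)$. By \eqref{eq:tb} we have $t+b\le\lfloor12s/\eta\rfloor$, and the theorem follows.

\end{document}
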